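# Sharp decentralization thresholds for market clearing on a distributed ledger

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ledger model of Levy, Weinberg and Zhou, miners win blockspace in a Tullock contest and sell it with reserve prices. Let $K$ be the ratio of demand at cost to capacity. For regular demand, their main existence theorem gives a market-clearing equilibrium when the largest miner's share is at most $1-1/(K-1)$. We find the optimal bound for every $K>1$ and every block reward. It equals $1-1/K$ whenever $K\ge 4/3$. We also give necessary and sufficient conditions for all pure equilibria.

We then go beyond pure strategies. For regular demand, if the two largest miners together lie below the existence threshold, market clearing is the only coarse correlated equilibrium outcome. The resulting factor of two cannot be improved. Finally, without regularity, we determine exactly when prices become competitive as the largest share vanishes. In that limit, every equilibrium keeps at least three quarters of the gains from trade.

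## 1. The model

We use the Distributed Ledger Model of [1]. Capacity is normalized to $1$, and prices are measured net of the common write cost.

**Demand.** The demand curve $D:[0,\infty)\to[0,\infty)$ is continuous, nonincreasing, and strictly decreasing where positive. Revenue $R(p)=pD(p)$ is bounded. Space is scarce, meaning $K:=D(0)>1$.

Let $P(z)=\inf\{p:D(p)\le z\}$ be inverse demand, and let $p_0=P(1)>0$ be the market-clearing price. We call $D$ *regular* if $zP(z)$ is concave on $(0,K]$. Myerson regularity, as used in [1], implies this.

**Miners.** There are $n\ge2$ miners with resource costs $0<c_1\le\dots\le c_n$. Choose the unit of resource so that the numbers
$$a_i=(1-c_i)_+$$
sum to $1$. These are the equilibrium shares of the Tullock contest [2], written $x_i^*$ in [1]. Note that $1>a_1\ge a_2>0$.

Each miner simultaneously chooses $s_i=(q_i,r_i)$, with investment $q_i\ge0$ and reserve $r_i\ge p_0$. (Lower reserves are equivalent to $p_0$.) Miner $i$ receives the share $x_i=q_i/S$, where $S=\sum_jq_j$. Shares are equal if $S=0$.

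By [1, Proposition A.2], the users' bidding produces the single price
$$p=\min\Big\{r\ge p_0:\sum_{j:\,r_j\le r}x_j\ge D(r)\Big\},$$
at which a total of $D(p)$ is sold. Note that $p=P(D(p))$. Miners with $r_j<p$ sell everything, and miners with $r_j>p$ sell nothing. Ties are resolved by any fixed measurable rule. If miner $i$ sells $z_i$, its payoff is
$$U_i=pz_i+Bx_i-c_iq_i,$$
where $B\ge0$ is the block reward.

A *market-clearing equilibrium* is a pure Nash equilibrium with price $p_0$. A *coarse correlated equilibrium* (CCE) is a distribution over profiles such that $\mathbb E\,U_i(s)\ge\mathbb E\,U_i(s_i',s_{-i})$ for all $i$ and all fixed $s_i'$. Every mixed Nash equilibrium and every correlated equilibrium is a CCE.

**Notation.** Put
$$w(p)=\sqrt{p+B},\qquad w_0=w(p_0),\qquad W(p)=p-R(p),\qquad \beta=\frac{p_0}{p_0+B}.$$
Thus $\beta$ is the fraction of miner income that comes from fees when the market clears. The key quantity is
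$$\chi=1-\sup_{r>p_0}\frac{R(r)-p_0}{2w_0\,(w(r)-w_0)}.$$
It depends only on $D$ and $B$. Letting $r\to\infty$ shows that $\chi\le1$.

## 2. Previous and new results

To my knowledge, the best previous results on this model are those of Levy, Weinberg and Zhou [1].

- **Necessary conditions** (Theorem 3.4). A pure equilibrium with price $p$ has $q_i=a_i(p+B)$. If $p>p_0$, it has a single price-setter. Pure equilibria need not exist.
- **Existence** (Theorem 3.5). For regular demand, a market-clearing equilibrium exists if $a_1\le1-1/(K-1)$. When $B=0$, one exists if and only if $a_1\le\chi$.
- **Block rewards** (Propositions 3.6 and 3.7). Raising $B$ preserves existence. A large enough $B$ gives a market-clearing equilibrium if the necessary condition for fixed shares holds strictly.

Mixed and correlated play are not treated in [1]. CCE uniqueness is known for Tullock contests with a fixed prize; see Sandomirskiy and Wincelberg [4], and earlier work on socially concave games [3]. Here the prize depends on the reserves, and payoffs are neither concave nor continuous.

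Our first theorem gives exact conditions for every type of pure equilibrium and every $B$. Define
$$V_a(p,r)=\big(w(r)-(1-a)w(p)\big)_+^2-W(r).$$

**Theorem 1 (all pure equilibria).**

(a) A market-clearing equilibrium exists if and only if $a_1\le\chi$. In that case every pure equilibrium clears the market.

(b) In a pure equilibrium with price $p>p_0$, exactly one miner $k$, the *price-setter*, has unsold space. An equilibrium with given $k$ and $p>p_0$ exists if and only if $a_k>0$ and
$$V_{a_k}(p,r)\le V_{a_k}(p,p)\quad\text{for all }r\ge p_0,\tag{E1}$$
$$V_{a_1}(p,r)\le a_1^2w(p)^2\quad\text{for all }r>p.\tag{E2}$$

(c) Of two such equilibria, one with a strictly higher price has a strictly larger price-setter. So there are at most $n$ pure equilibrium prices.

The second theorem gives the optimal form of the existence theorem in [1]. For $0<e<1$, let
$$\Gamma(e,\beta)=\begin{cases}e,&e\ge\beta/4,\\[4pt] 1-\dfrac{\beta(1-e)}{4(\sqrt{\beta e}-e)},&e<\beta/4,\end{cases}\qquad\quad D_e(p)=\frac1{1-e+ep/p_0}.$$

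**Theorem 2 (the sharp threshold).** Let $D$ be regular.

(a) A market-clearing equilibrium exists if $a_1\le\Gamma(1-1/K,\beta)$. For every $K$, $p_0$ and $B$, this condition is also necessary for the Myerson-regular curve $D_{1-1/K}$.

(b) Suppose $D$ is differentiable at $p_0$, with elasticity $\varepsilon=-p_0D'(p_0)$. If $a_1\ge\beta/4$, then a market-clearing equilibrium exists if and only if $a_1\le\varepsilon$.

The table shows the largest share for which existence is guaranteed.

| $K$ | Bound of [1] | Theorem 2 (optimal) |
|---|---|---|
| $9/8<K<4/3$ | none | $\frac34-\frac14\sqrt{K/(K-1)}$ at $B=0$ |
| $4/3$ | none | $1/4$ |
| $2$ | none | $1/2$ |
| $3$ | $1/2$ | $2/3$ |

**Theorem 3 (uniqueness beyond pure strategies).**

(a) If $D$ is regular and $a_1+a_2\le\chi$, then in every CCE, almost surely, $p=p_0$ and $q_i=a_iw_0^2$ for all $i$. In particular this holds if $2a_1\le\chi$.

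(b) The factor $2$ is optimal. For every $\lambda\in(1,2)$ there is an instance with identical miners, Myerson-regular demand and $\lambda a_1=\chi$ that has a CCE with $\Pr[p>p_0]>0$.

The last theorem needs no regularity and also covers games without pure equilibria. The *gains from trade* at price $p$ are $G(p)=\int_0^{D(p)}P(z)\,dz$. They are net of write costs, but not of contest spending.

**Theorem 4 (existence and the decentralized limit).**

(a) If $R$ attains its maximum on $[p_0,\infty)$, a mixed Nash equilibrium exists.

Now fix $D$ and $B$. Take any sequence of games with $a_1\to0$, and any CCE of each.

(b) If $\chi\ge0$, then $p\to p_0$ in probability. If $\chi<0$, this convergence fails along every subsequence.

(c) If $G(p_0)<\infty$, then $\liminf\mathbb E\,G(p)\ge\frac34G(p_0)$.

I do not claim that $3/4$ is optimal. Uniqueness among mixed Nash equilibria when $a_1\le\chi<a_1+a_2$ is left open.

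**Two points of comparison with [1].** First, Theorem 3.5 there is printed with demand measured before subtracting the write cost. For positive write costs it must be read in net terms, as above. For example, take gross demand $10-v$, capacity $1$, write cost $8.9$ and two identical miners. The printed condition holds, but $\chi\le\varepsilon=0.1<a_1$.

Second, Appendix B.3.1 of [1] asserts nonexistence for all $B$ in an example with $a_1=\varepsilon$, which would conflict with Theorem 2(b). The deviation gain computed there is negative, so that deviation is not profitable.

## 3. Pure equilibria

Let $X_i^{\le}$ and $X_i^<$ be the total shares of the rivals of $i$ with reserve at most $r_i$ and less than $r_i$, respectively. Checking the cases $p>r_i$, $p=r_i$ and $p<r_i$ gives
$$\min\{x_i,(D(r_i)-X_i^{\le})_+\}\le z_i\le\min\{x_i,(D(r_i)-X_i^{<})_+\}.\tag{1}$$

**Lemma 5.**

(i) A miner with reserve $r$ earns at least $w(r)^2x_i-W(r)-c_iq_i$.

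(ii) If all its rivals' reserves are less than $r$, or all reserves equal $p_0$, it earns exactly $\max\{Bx_i,\ w(r)^2x_i-W(r)\}-c_iq_i$.

(iii) For $T,w,c>0$, the function $w^2q/(q+T)-cq$ is strictly concave in $q\ge0$, with maximum $(w-\sqrt{cT})_+^2$.

*Proof.* By (1), $z_i\ge(x_i-1+D(r))_+$, and any sale is at price at least $r$. Since $r(x_i-1+D(r))=rx_i-W(r)$, this gives (i). In case (ii), the bound on $z_i$ is an equality and $p\le r$. In (iii), differentiation shows that the maximizer satisfies $q+T=\max\{T,w\sqrt{T/c}\}$. ∎

Suppose $q_j=a_jw(p)^2$ for all $j$. The rivals of $i$ then invest $T=(1-a_i)w(p)^2$. So $\sqrt{c_iT}\ge(1-a_i)w(p)$, with equality if $a_i>0$. Hence
$$\max_{q\ge0}\Big[\frac{w(r)^2q}{q+T}-W(r)-c_iq\Big]\le V_{a_i}(p,r),\quad\text{with equality if }a_i>0.\tag{2}$$
For $r\ge p$, expanding the square gives
$$V_a(p,r)-a^2w(p)^2=R(r)-p-2(1-a)w(p)\big(w(r)-w(p)\big).\tag{3}$$
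This expression is nondecreasing in $a$.

### Proof of Theorem 1

**Structure.** This step recovers the necessary conditions of [1], and is included for completeness. Consider a pure equilibrium with price $p$.

At least two miners invest. A sole investor could halve its investment. If nobody invests, some miner earns at most $\Pi/n$, where $\Pi=B+\sup_{r\ge p_0}R(r)$, and a tiny investment would earn it almost $\Pi$.

Suppose $p>p_0$, and let $X\le D(p)$ be the total share with reserve below $p$. An investing miner with $r_i\ge p$ could post $p-\epsilon$. By (1), it would then sell at least $\min\{x_i,D(p-\epsilon)-X\}>0$, at price at least $p-\epsilon$. So each such miner sells a positive amount in equilibrium, and therefore has $r_i=p$.

One of these miners, $k$, has unsold space. If there were a second such miner, then $z_k<\min\{x_k,D(p)-X\}$, and $k$ would gain by undercutting. So $k$ is the only one, and $x_k>1-D(p)$.

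Whether $p=p_0$ or $p>p_0$, a small change in one investment now leaves the price and each miner's unsold amount unchanged. (An entering miner uses reserve $p_0$.) The first-order conditions give $x_i=(1-c_iS/w(p)^2)_+$. The shares sum to $1$, so $S=w(p)^2$ and $x_i=a_i$. Miner $i$ earns $a_i^2w(p)^2$, except that a price-setter earns $a_k^2w(p)^2-W(p)=V_{a_k}(p,p)$.

**Necessity.** By Lemma 5(i) and (2), a miner with $a_i>0$ can earn at least $V_{a_i}(p,r)$, for any $r\ge p_0$. Applying this to $k$ gives (E1). Applying it to miner 1 gives (E2), also when $p=p_0$. By (3), condition (E2) at $p=p_0$ says exactly that $a_1\le\chi$.

**Sufficiency.** Let $q_i=a_iw(p)^2$. Set all reserves to $p_0$, except that $r_k=p$ when $p>p_0$.

If $p>p_0$, then (E1) and (2) give
$$a_kw(p)^2-W(p)-c_kq_k=V_{a_k}(p,p)\ge V_{a_k}(p,p_0)\ge a_kw_0^2-c_kq_k.$$
Thus $a_kp-W(p)\ge a_kp_0>0$. So $a_k>1-D(p)$, and the price is indeed $p$. By Lemma 5(ii) and (2), a deviation by $k$ with reserve $r$ earns at most $\max\{V_{a_k}(p,p_0),V_{a_k}(p,r)\}$. By (E1), it is not profitable.

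Now take any miner $j$ that is not a price-setter. If it deviates with a reserve at most $p$, the price stays at most $p$. By Lemma 5(iii), it then earns at most $a_j^2w(p)^2$. If it deviates with a reserve $r>p$, it earns at most $\max\{a_j^2w(p)^2,V_{a_j}(p,r)\}$. This equals $a_j^2w(p)^2$, by (E2) and the monotonicity of (3).

**Ordering and uniqueness.** Suppose (E1) holds for share $a$ at price $p\ge p_0$, and for share $a'$ at price $p'>p$. The function
$$f(\tau)=(w(p')-\tau)_+^2-(w(p)-\tau)_+^2$$
is strictly decreasing on $[0,w(p')]$. The two instances of (E1) give
$$f\big((1-a)w(p)\big)\le W(p')-W(p)\le f\big((1-a')w(p')\big).$$
Hence $(1-a')w(p')\le(1-a)w(p)$, and so $a'>a$. This proves (c).

If $a_1\le\chi$, then (E1) holds for the largest share $a_1$ at $p_0$. No higher equilibrium price is then possible, which completes (a). ∎

## 4. Proof of Theorem 2

Suppose that for some $e\in(0,1)$,
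$$R(r)-p_0\le p_0(1/e-1)(1-D(r))\qquad\text{for all }r>p_0.\tag{4}$$
We claim that $\chi\ge\Gamma(e,\beta)$, with equality if (4) is an identity.

Put $\mu=\beta/e$ and $t=w(r)/w_0>1$, so that $r/w_0^2=\beta+t^2-1$. Then (4) rearranges to $D(r)\le\mu/(\mu+t^2-1)$. Therefore
$$\frac{R(r)-p_0}{2w_0(w(r)-w_0)}\le\frac{(\mu-\beta)(t+1)}{2(\mu+t^2-1)}=\frac{\mu-\beta}{2(v-2+\mu/v)},\qquad v=t+1.$$
The infimum of $v-2+\mu/v$ over $v>2$ is $\mu/2$ if $\mu\le4$, and $2\sqrt\mu-2$ if $\mu>4$. Thus
$$1-\chi\le\begin{cases}1-e,&\mu\le4,\\[2pt] \dfrac{\mu-\beta}{4(\sqrt\mu-1)},&\mu>4.\end{cases}\tag{5}$$
The right side is $1-\Gamma(e,\beta)$. Every step is an equality if (4) is an identity. This proves the claim.

(a) The concave function $zP(z)$ equals $p_0$ at $z=1$ and $0$ at $z=K$. Hence $zP(z)-p_0\le p_0(1-z)/(K-1)$ for $0<z<1$. This is (4) with $e=1-1/K$; the case $D(r)=0$ is trivial.

The curve $D_e$ has $D_e(0)=K$, $D_e(p_0)=1$ and constant virtual value, and it makes (4) an identity. Both assertions now follow from Theorem 1(a).

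(b) Letting $r\downarrow p_0$ in the definition of $\chi$ gives $\chi\le1-R'(p_0)=\varepsilon$. This proves necessity.

If $a_1\le\varepsilon$, the tangent to $zP(z)$ at $z=1$ has slope $p_0(1-1/\varepsilon)\ge p_0(1-1/a_1)$. By concavity, (4) holds with $e=a_1$. So $\chi\ge\Gamma(a_1,\beta)=a_1$. ∎

## 5. Coarse correlated equilibria

We add up the miners' gains from fixed deviations, as in smoothness arguments [5] and in [3, 4]. The difficulty here is that a deviation can lower the price.

Fix a profile $s$ with price $p$. Let $h_i=x_i-z_i$ be the unsold space of miner $i$, and let $u=\sum_ih_i=1-D(p)$. For $t>0$, define
$$\Delta_t(s)=\sum_i\big[U_i((t^2a_i,p_0),s_{-i})-U_i(s)\big].$$
Every CCE satisfies $\mathbb E\,\Delta_t\le0$.

For $a_i>0$, let $\hat p_i$ be the price after miner $i$ makes this deviation, and put
$$\hat w_i=w(\hat p_i),\qquad \hat u_i=1-D(\hat p_i),\qquad S_i=t^2a_i+S-q_i.$$

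**Lemma 6.** For every profile,
$$\Delta_t\ge\sum_{i:\,a_i>0}a_i\Big(\frac{t^2\hat w_i^2}{S_i}+S_i\Big)-t^2-R(p)-B,\tag{6}$$
with equality if all $a_i>0$. Moreover, whenever $a_i>0$,
$$\hat u_i\ge\Big(1-\frac{t^2a_i}{S_i}\Big)(u-h_i).\tag{7}$$

*Proof.* A miner with reserve $p_0$ sells everything. So the deviation payoffs sum to
$$\sum_{i:\,a_i>0}a_it^2\hat w_i^2/S_i-t^2+t^2\sum_ia_i^2.$$
Since $c_i\ge1-a_i$, the original payoffs sum to at most $R(p)+B-\sum_i(1-a_i)q_i$, with equality if all $a_i>0$. Now (6) follows from the identity
$$\sum_{i:\,a_i>0}a_iS_i=t^2\sum_ia_i^2+\sum_i(1-a_i)q_i.$$

For (7), let $y=t^2a_i/S_i$ be the deviator's new share. The claim is immediate if $y=1$ or $\hat p_i\ge p$. Otherwise, each rival $j$ with $h_j>0$ has $r_j\ge p>\hat p_i$, so it now sells nothing. Its new share is $(1-y)x_j/(1-x_i)\ge(1-y)h_j$. Sum over these rivals. ∎

### Proof of Theorem 3(a)

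Rescale money and resource together so that $w_0=1$. Then $p_0\le1$. Take $t=1$. Throughout, sums run over the miners with $a_i>0$. For $0\le v<1$, put
$$\rho(v)=(1-v)P(1-v)-p_0,\qquad\phi(v)=w(P(1-v)),$$
and put $\rho(1)=-p_0$. The function $\rho$ is concave on $[0,1)$, and $\rho(0)=0$. Inequality (6) becomes
$$\Delta_1\ge\sum_ia_iF_i-\rho(u),\qquad F_i=\frac{\hat w_i^2}{S_i}+S_i-2=\frac{(S_i-1)^2+\hat w_i^2-1}{S_i}\ge0.\tag{8}$$

**Claim.** If $\rho(u)>0$, then $\sum_ia_iF_i>\rho(u)$.

Let $\xi=a_1+a_2$ and $\theta=1-\xi$. The hypothesis $\xi\le\chi$ says that
$$\rho(v)\le2\theta(\phi(v)-1)\qquad\text{for }0\le v<1.\tag{9}$$
In particular $\theta>0$.

*Step 1: a bound on $\rho(u)$.* By (9),
$$\rho(v)\le\theta(\phi(v)^2-1)=\theta\,\frac{\rho(v)+p_0v}{1-v}.$$
Hence $(\xi-v)\rho(v)\le\theta v$. For small $v>0$, concavity gives $\rho(u)/u\le\rho(v)/v\le\theta/(\xi-v)$. Letting $v\to0$ gives $\rho(u)\le\theta/\xi$. Therefore
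$$\eta_i:=\Big(1-\frac{h_i}{u}\Big)\frac{\rho(u)}{\theta}\in[0,1/\xi].$$

*Step 2: the price after a deviation.* Let $v_i$ be the right side of (7). By concavity, $\rho(v_i)\ge(v_i/u)\rho(u)$. With (9), this gives
$$\hat w_i\ge\phi(v_i)\ge1+\tfrac12(1-a_i/S_i)\eta_i.\tag{10}$$

*Step 3: bounds on $F_i$.* We show that
$$F_1\ge(1-a_1)^2\eta_1,\qquad F_i\ge(1-a_i)\eta_i\quad(i\ge2).\tag{11}$$
If $S_i\ge1$, then AM–GM and (10) give $F_i\ge2(\hat w_i-1)\ge(1-a_i)\eta_i$.

Otherwise write $a=a_i$ and $y=S_i\in[a,1)$. Squaring (10) and using $\xi\eta_i\le1$, we get
$$F_i\ge\eta_iA,\qquad A=\xi\,\frac{(1-y)^2}{y}+\frac{y-a}{y^2}.$$
For $i=1$, use $\xi\ge a$ and $y\le1$:
$$A\ge\frac{a(1-y)^2+y-a}{y}=1-2a+ay\ge(1-a)^2.$$
For $i\ge2$, we have $\xi\ge2a$ and $a\le1/2$, so
$$A-(1-a)\ge\frac{1-y}{y^2}\,\big[y-a+ay(1-2y)\big].$$
The bracket is concave in $y$. It equals $a^2(1-2a)\ge0$ at $y=a$, and $1-2a\ge0$ at $y=1$. So it is nonnegative on $[a,1]$, which proves (11).

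*Step 4: summation.* Put $b_1=a_1(1-a_1)^2$, and $b_i=a_i(1-a_i)$ for $i\ge2$. Since $\sum_ih_i/u\le1$, (11) gives
$$\sum_ia_iF_i\ge\frac{\rho(u)}{\theta}\Big(\sum_ib_i-\max_ib_i\Big).$$
Because $a_2\le1/2$, the maximum is $b_1$ or $b_2$. We have
$$\sum_{i\ne1}b_i\ge(1-a_1)(1-a_2)>\theta,\qquad\sum_{i\ne2}b_i\ge b_1+(1-a_2)\theta.$$
It remains to check that $b_1>a_2\theta=a_2(1-a_1-a_2)$.

- If $a_1>1/4$, then $a_2\theta\le(1-a_1)^2/4<b_1$.
- If $a_1\le1/4$, then $a_2\theta\le a_1(1-2a_1)<b_1$.

This proves the Claim.

**Conclusion.** By (8) and the Claim, $\Delta_1\ge0$ at every profile. Equality forces $\rho(u)=0$ and all $F_i=0$. Then $S_i=1$ and $\hat u_i=0$ whenever $a_i>0$. By (7), $h_1=h_2=u$. Since $h_1+h_2\le u$, we get $u=0$.

In a CCE, $\mathbb E\,\Delta_1\le0$, so equality holds almost surely. Thus $p=p_0$, and the rivals of each miner with $a_i>0$ invest exactly $1-a_i$. By Lemma 5(iii), that miner earns at most $a_i^2$, with equality only when $q_i=a_i$. Deviating to $(a_i,p_0)$ earns at least $a_i^2$. Hence $q_i=a_i$ almost surely. Then $S=1$, so the remaining miners invest nothing. ∎

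### Proof of Theorem 3(b)

**The instance.** Fix $d\in(0,1)$ so small that, with $\omega=1+d$,
$$\gamma:=1+1/\omega-d/8-\lambda>0.$$
Take $n$ identical miners, with $n$ large. Set
$$\mu=(2+d)^2,\qquad p_0=\beta=d^2+4\omega\lambda/n,\qquad B=1-\beta,\qquad D=D_{\beta/\mu}.$$
Then $w_0=1$ and $\mu-\beta=4\omega(1-\lambda/n)$. Equality in (5) gives $\chi=\lambda/n=\lambda a_1$. Also
$$\rho(v)=(\mu-\beta)v,\qquad\phi(v)^2=1+\frac{\mu v}{1-v}.$$

**A profile with $\Delta_1<0$.** Define $p>p_0$ by $w(p)=\omega$.

- One miner invests $d/2$ and posts reserve $p$.
- Another $\lceil\sqrt n\rceil$ miners split an investment of $1+d/2$ equally and post $p_0$.
- The rest invest nothing.

Then $S=\omega$, and the first miner has share $u=d/(2\omega)$. Since $\phi(u)=\omega$, the price is $p$ and that miner sells nothing. Also $\rho(u)=2d(1-\lambda/n)$.

We estimate $F_i$ for the three groups, using $\omega^2/y+y-2=2d+(y-\omega)^2/y$.

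- For the first miner, $\hat w_i=1$ and $S_i=1+d/2+1/n$. So $F_i\le d^2/4+o(1)$.
- For the other investors, $\hat w_i\le\omega$ and $S_i=\omega+O(n^{-1/2})$. So $F_i\le2d+O(1/n)$.
- For the rest, $S_i=\omega+1/n$ and
$$\hat w_i^2=1+\frac{\mu d}{2+d+2/n}=\omega^2-\frac{2d}{n}+O(n^{-2}).$$
So $F_i=2d-2d/(\omega n)+O(n^{-2})$.

Here the first inequality in (8) is an equality. Therefore, for large $n$,
$$n\Delta_1=\sum_iF_i-2d(n-\lambda)\le-2d\gamma+o(1)<0.$$

**The CCE.** Fix such an $n$. Let $\nu$ assign the roles in this profile by a uniformly random permutation. Let $s^*$ be the equilibrium in which everyone plays $s_i^*=(1/n,p_0)$. Write $g_\nu(s_i)$ and $g_*(s_i)$ for a miner's expected gain from deviating to $s_i$ under $\nu$ and under $s^*$.

By symmetry, $g_\nu(s_i^*)=\Delta_1/n<0$. A deviator's payoff is at most $(p'+B)x_i-c_iq_i$, where $p'$ is the resulting price. This bound is continuous in $s_i$, by (12) below, and is exact at $s_i^*$. So $g_\nu<0$ on an open neighborhood $N$ of $s_i^*$. Also, $g_\nu$ is bounded above.

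By Lemma 5(ii), $g_*$ is continuous. Since $a_1<\chi$, Lemma 5 and (3) show that $g_*<0$ except at $s_i^*$, where it is $0$. It tends to $-\infty$ as $q_i\to\infty$, uniformly in $r_i$. For bounded $q_i$ it is independent of $r_i$ once $r_i$ is large, because the miner then sells nothing. By compactness, the supremum of $g_*$ outside $N$ is negative.

Hence $(1-\epsilon)g_*+\epsilon g_\nu\le0$ everywhere for small $\epsilon>0$. Playing $\nu$ with probability $\epsilon$, and $s^*$ otherwise, is therefore a CCE. Its price exceeds $p_0$ with probability $\epsilon$. ∎

## 6. Proof of Theorem 4

### Existence

The definition of the price is equivalent to
$$p=\min_{J\subseteq\{1,\dots,n\}}\ \max\Big(\Big\{P\Big(\sum_{j\in J}x_j\Big)\Big\}\cup\{r_j:j\in J\}\Big).\tag{12}$$
Indeed, supply covers demand at each finite inner maximum, and $J=\{j:r_j\le p\}$ attains $p$. So the price is continuous where $S>0$, and it is $1$-Lipschitz in each reserve.

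We use Reny's theorem [6, Proposition 5.1 and Corollary 5.2]:

> A game with compact metric strategy sets and bounded measurable payoffs has a mixed Nash equilibrium if the sum of the payoffs is upper semicontinuous and the mixed extension is payoff secure.

Payoff security means that, at every profile and for every $\epsilon>0$, each player has a strategy earning at least its current payoff minus $\epsilon$ against all sufficiently nearby strategies of the rivals. We verify it pointwise, in the spirit of [7].

Let $p_m$ maximize $R$ on $[p_0,\infty)$, and let $\Pi=R(p_m)+B$. Form an auxiliary game with strategy sets $[0,\Pi/c_1]\times[p_0,p_m]$, in which every miner receives $\Pi/n$ when $S=0$. The sum of the payoffs is continuous where $S>0$, and takes its maximum value $\Pi$ where $S=0$. So it is upper semicontinuous.

For $q_i>0$, let $L_i(s)\le U_i(s)$ be the payoff with $z_i$ replaced by its lower bound in (1). It is lower semicontinuous in $s_{-i}$, because $X_i^{\le}$ is upper semicontinuous. For each $s_i$ and each small $\epsilon>0$, there is an $s_i'$ with $L_i(s_i',\cdot)\ge U_i(s_i,\cdot)-\epsilon$:

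- If $q_i>0$ and $r_i=p_0$, keep $s_i$. The miner sells everything, and $L_i=U_i$.
- If $q_i>0$ and $r_i>p_0$, lower the reserve to $\max\{p_0,r_i-\epsilon\}$. The new lower bound in (1) is at least the old upper bound, and the price falls by at most $\epsilon$.
- If $q_i=0$, take $s_i'=(\epsilon/c_i,p_m)$. Then $L_i\ge-\epsilon$ always, and $L_i=\Pi-\epsilon$ if no rival invests.

Given a mixed profile, choose a pure $s_i$ that earns at least miner $i$'s current payoff, and pass to $s_i'$. The integral of a bounded lower semicontinuous function is lower semicontinuous under weak convergence. This proves payoff security, so the auxiliary game has a mixed equilibrium.

In that equilibrium $\Pr[S=0]=0$. Otherwise a miner would gain by replacing zero investment with $(\epsilon/c_i,p_m)$ for small $\epsilon$. So the equilibrium payoffs agree with those of the original game, and they are nonnegative. Three kinds of deviation in the original game remain to be checked.

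- Zero investment is matched, up to $\epsilon$, by $(\epsilon/c_i,p_m)$.
- An investment above $\Pi/c_1$ has negative payoff.
- By Lemma 5(ii), a reserve $r>p_m$ earns fees
$$\big(R(r)-r(1-x_i)\big)_+\le\big(R(p_m)-p_m(1-x_i)\big)_+.$$
Reserve $p_m$ earns at least this much.

This proves (a).

### A limiting inequality

Consider the given sequence of CCEs, and fix $M\ge p_0$. We show that
$$\Big(\mathbb E\,w(\min\{p,M\})\Big)^2\le\mathbb E\,R(p)+B+o(1).\tag{13}$$

For $v\le1$, let $f(v)=w(\min\{P(1-v_+),M\})$. This function is nondecreasing and uniformly continuous, with values in $[w_0,w(M)]$. Also $f(u)=w(\min\{p,M\})$. Apply Lemma 6 with $t=\mathbb E f(u)$, and put $\delta=\sqrt{a_1}$.

Fix a profile and a miner with $a_i>0$ and $x_i\le\delta$. Let $y=t^2a_i/S_i$.

- If $y\le\delta$, then (7) gives $\hat u_i\ge u-2\delta$. By AM–GM, $t^2\hat w_i^2/S_i+S_i\ge2tf(u-2\delta)$.
- If $y>\delta$, then $t^2\hat w_i^2/S_i=y\hat w_i^2/a_i\ge w_0^2/\delta$. This exceeds $2w(M)^2$ once $\delta$ is small, so the same bound holds.

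At most $1/\delta$ miners have $x_i>\delta$, and their weights $a_i$ sum to at most $a_1/\delta=\delta$. So (6) gives
$$0\ge\mathbb E\,\Delta_t\ge2t(1-\delta)\,\mathbb E f(u-2\delta)-t^2-\mathbb E\,R(p)-B=t^2-\mathbb E\,R(p)-B-o(1).$$
This is (13).

### Proof of (b)

Suppose $\chi\ge0$. Then $R(r)+B\le2w_0w(r)-w_0^2$ for all $r\ge p_0$. Since $R$ is bounded, we can choose $M>p_0$ so large that this remains true with $w(\min\{r,M\})$ in place of $w(r)$. With $t=\mathbb E\,w(\min\{p,M\})$, inequality (13) gives
$$t^2\le2w_0t-w_0^2+o(1).$$
So $t\to w_0$. Since $p\ge p_0$ always, $p\to p_0$ in probability.

Suppose $\chi<0$. By (3) with $a=0$, some $r>p_0$ satisfies
$$\kappa:=(w(r)-w_0)^2-W(r)>0.$$
Assume that $p\to p_0$ in probability along a subsequence. Then $\mathbb E\,R(p)\to p_0$ along it. Expected CCE payoffs are nonnegative and $c_i\ge1-a_1$, so $\mathbb E\,S\le w_0^2+o(1)$.

Let a miner with $a_i>0$, and hence $c_i<1$, deviate to reserve $r$ and investment $q=w_0(w(r)-w_0)$. By Lemma 5(i) and Jensen's inequality, it earns at least
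$$\frac{w(r)^2q}{q+\mathbb E\,S}-W(r)-q\ge\kappa-o(1).$$
There are at least $1/a_1$ such miners, so their total equilibrium payoff tends to infinity. But the total payoff is at most $B+\sup R$, a contradiction.

### Proof of (c)

Take $M=G(p_0)\ge p_0$, and let $Y=\sqrt{\min\{p,M\}}$. The lost gains from trade are
$$\ell=M-G(p)=\int_{D(p)}^1P(z)\,dz.$$
We have $\ell\le p(1-D(p))$ and $R(p)\le G(p)$. Hence
$$\ell+R(p)\le\min\{p,M\}\le\sqrt M\,Y.$$

The function $y\mapsto\sqrt{y^2+B}$ is convex. So (13) and Jensen's inequality give $\mathbb E\,R(p)\ge(\mathbb E\,Y)^2-o(1)$. Therefore
$$\mathbb E\,\ell\le\sqrt M\,\mathbb E\,Y-(\mathbb E\,Y)^2+o(1)\le M/4+o(1).\qquad∎$$

## References

[1] A. Levy, S. M. Weinberg and C. Zhou. Analyzing the economic impact of decentralization on users. *ITCS 2026*, LIPIcs 362, Article 93. Numbering follows arXiv:2512.11739.

[2] N. Arnosti and S. M. Weinberg. Bitcoin: A natural oligopoly. *Management Science* 68, 2022.

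[3] E. Even-Dar, Y. Mansour and U. Nadav. On the convergence of regret minimization dynamics in concave games. *STOC 2009*.

[4] F. Sandomirskiy and B. Wincelberg. Delegation in strategic environments and equilibrium uniqueness. arXiv:2602.21470, 2026.

[5] T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM* 62, 2015.

[6] P. J. Reny. On the existence of pure and mixed strategy Nash equilibria in discontinuous games. *Econometrica* 67, 1029–1056, 1999.

[7] P. K. Monteiro and F. H. Page. Uniform payoff security and Nash equilibrium in compact games. *Journal of Economic Theory* 134, 2007.
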